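# Young subalgebras and cell filtrations for algebras with a Jones basic construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enyang and Goodman lifted the branching rule for cell modules, with explicit branching factors, through the Jones basic construction. We extend their theorem from the inclusions $A_r\subseteq A_{r+1}$ to the Young subalgebras $A_r\otimes \mathrm{TL}_s$ and $A_r\otimes A_s$ of $A_{r+s}$. In particular, over any commutative ring, the restriction of a cell module of a Brauer, Birman–Murakami–Wenzl or Jones–Temperley–Lieb algebra to a Young subalgebra has an explicit order preserving cell filtration. We determine exactly the ground rings over which the corresponding rule holds for induction.

## 1. Introduction

Many of the cellular algebras of Graham and Lehrer [GL] come in towers whose cell modules obey an integral branching rule: after one step of restriction or induction, a cell module is filtered by cell modules. The Hecke algebras of the symmetric groups, with Murphy's basis [Mu], are the model. For the symmetric groups, the branching rule is only the first case of the Littlewood–Richardson rule, which also holds integrally, by James and Peel [JP].

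Building on Goodman and Graber [GG], Enyang and Goodman studied a tower $(A_n)$ obtained by Jones basic constructions from a strongly coherent tower $(H_n)$ of cyclic cellular algebras. Their main theorem [EG, Theorems 5.5–5.7] says that $(A_n)$ inherits the integral branching rule, and expresses its branching factors through those of $(H_n)$. This gives Murphy bases for the Brauer, Birman–Murakami–Wenzl (BMW), Jones–Temperley–Lieb and partition algebras. Here we ask whether the full Littlewood–Richardson rule is inherited as well.

Several partial answers are known. Bowman, Enyang and Goodman [BEG] describe restriction to $A_r\otimes A_s$ by means of skew cell modules, but do not filter these by cell modules. Over $\mathbb C$, Sam and Snowden [SS] show that a product of standard modules of the Brauer category has a standard filtration (see also [FG]). Induction for complex Temperley–Lieb algebras is computed in [GV, Be]. At parameters coming from Schur–Weyl duality, restriction can also be approached through the tensor product theorem for good filtrations [Ma]. Our results hold over the generic ground rings and give explicit generators.

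After preliminaries in Section 2, we obtain Littlewood–Richardson branching factors for the Hecke algebras in Section 3, from known facts about Kazhdan–Lusztig cells. In Section 4 we put the setting of [EG] in categorical form. This uses the relations $e_ie_{i\pm1}e_i=e_i$, which hold in all the examples of [EG].

Section 5 contains the general results. Theorem 5.2 treats the subalgebra generated by $A_r$ and $e_{r+1},\dots,e_{r+s-1}$. Under one condition on the branching factors, satisfied by all four families, restricted and induced cell modules have cell filtrations. The restriction filtrations are spanned by subsets of the Murphy basis, for all $r$ and $s$ at once. The case $s=1$ is the theorem of [EG]. Theorems 5.4 and 5.7 treat $A_r\otimes A_s$, for a class of monoidal towers. They turn a branching rule for $(H_n)$ with multiplicities $L^\nu_{\lambda\mu}$ into one for $(A_n)$ with multiplicities

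$$N^\nu_{\lambda\mu}=\sum_{\alpha,\beta,\gamma}L^\nu_{\alpha\beta}\,L^\lambda_{\alpha\gamma}\,L^\mu_{\gamma\beta}. \tag{1.1}$$

When the $H_n$ are Hecke algebras, these are the Newell–Littlewood numbers.

In Section 6 we settle the question for the BMW, Brauer and Temperley–Lieb algebras (Theorem 6.2). The restriction rule holds over every commutative ring. For the first two families, the induction rule holds if and only if the quantum factorial $[\min(r,s)]!$ is invertible and, when $r$ or $s$ is $2$, so is the loop parameter.

Thus the unconditional analogue of the theorem of [EG] is false for induction, already for the Brauer algebras. Some extra hypothesis is also needed for restriction: Example 6.3 shows that the conclusion of Theorem 5.4 fails for the partition algebras.

## 2. Preliminaries

Let $R$ be an integral domain with field of fractions $F$, and write $M^F=M\otimes_RF$. Modules are right modules. Restriction and induction are taken along algebra homomorphisms, which need not be injective.

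### 2.1. Cellular algebras

We follow [EG, §2]. A cyclic cellular algebra $C$ has a poset $(\hat C,\unrhd)$, cell modules $\Delta^\lambda=\xi_\lambda C$, and elements $m_\lambda$ such that $x^*m_\lambda y\mapsto(\xi_\lambda x)^*\otimes\xi_\lambda y$ is an isomorphism

$$C^{\unrhd\lambda}/C^{\rhd\lambda}\cong(\Delta^\lambda)^*\otimes_R\Delta^\lambda .\tag{2.1}$$

In particular $\Delta^\lambda$ is a quotient of $m_\lambda C$. A tensor product of cyclic cellular algebras is cyclic cellular, with the product order and cell modules $\Delta^\lambda\boxtimes\Delta^\mu$.

We call a cell filtration *order preserving* if each factor $\Delta^\lambda$ lies below each factor $\Delta^\mu$ with $\lambda\rhd\mu$. Repeated and incomparable factors are allowed.

### 2.2. Cell sequences

**Definition 2.1.** Let $x_1,\dots,x_p$ be elements of a $C$-module $M$, with labels $\lambda_1,\dots,\lambda_p\in\hat C$. Put $M_j=x_1C+\dots+x_jC$.

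1. The $x_j$ form a *generating sequence* if $M_p=M$ and each assignment $\xi_{\lambda_j}\mapsto x_j+M_{j-1}$ defines a homomorphism $\Delta^{\lambda_j}\to M_j/M_{j-1}$.
2. They form a *cell sequence* if, in addition, these homomorphisms are isomorphisms.
3. A cell sequence is *ordered* if $\xi_{\lambda_j}y=0$ implies that $x_jy$ lies in the sum of the $x_iC$ with $i<j$ and $\lambda_i\unrhd\lambda_j$.

Fix sets $\mathsf B_\lambda\subseteq C$ such that $\xi_\lambda\mathsf B_\lambda$ is a basis of $\Delta^\lambda$.

**Lemma 2.2.**

1. *A generating sequence is a cell sequence if and only if $\sum_j\operatorname{rk}\Delta^{\lambda_j}=\dim M^F$. In that case $\bigcup_jx_j\mathsf B_{\lambda_j}$ is a basis of $M$.*
2. *Sort an ordered cell sequence by any total order refining $\unrhd$, with larger labels first and equal labels kept in their given order. The result is a cell sequence, and it defines an order preserving filtration.*
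3. *Let $(x_j)$ be a generating sequence of $M$ and let $P$ be a bimodule. If each $\Delta^\lambda\otimes_CP$ has a generating sequence $(\xi_\lambda\otimes y_{\lambda,i})_i$, then the elements $x_j\otimes y_{\lambda_j,i}$, in lexicographic order, form a generating sequence of $M\otimes_CP$.*

*Proof.* The sets $x_j\mathsf B_{\lambda_j}$ span $M$, and a spanning family with $\dim M^F$ members is a basis. This gives (1). In (2), the sorted sequence is still generating, so (1) applies. In (3), the images of the $M_j\otimes P$ filter $M\otimes P$, and by right exactness the $j$th factor is a quotient of $\Delta^{\lambda_j}\otimes P$. ∎

Generating sequences also pass to quotient modules and to outer tensor products.

Suppose that $C^F$ is split semisimple, and let $\Gamma\subseteq\hat C$ be closed upwards. Let $M_\Gamma$ consist of the elements of $M$ whose image in $M^F$ lies in the sum of the isotypic components with labels in $\Gamma$. We use the notations $M_{\unrhd\lambda}$ and $M_{\rhd\lambda}$ accordingly.

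**Lemma 2.3.** *A cell sequence with $x_j\in M_{\unrhd\lambda_j}$ for all $j$ is ordered, and $M_\Gamma$ is spanned by the sets $x_j\mathsf B_{\lambda_j}$ with $\lambda_j\in\Gamma$.*

*Proof.* These sets lie in $M_\Gamma$, form part of a basis of $M$, and have $\dim M_\Gamma^F$ members in all. Hence they span $M_\Gamma$. If $\xi_{\lambda_j}y=0$, then $x_jy\in M_{j-1}\cap M_{\unrhd\lambda_j}$. This intersection is spanned by the $x_i\mathsf B_{\lambda_i}$ with $i<j$ and $\lambda_i\unrhd\lambda_j$. ∎

### 2.3. Branching factors

Let $C\to\tilde C$ be a homomorphism of cyclic cellular algebras which respects the involutions. A *system of branching factors* consists of finite sets $E^\nu_\lambda$ and elements $d_\epsilon,u_\epsilon\in\tilde C$, for $\epsilon\in E^\nu_\lambda$, with two properties.

- For each $\nu$, the elements $\xi_\nu d_\epsilon$, labelled by $\lambda$ and suitably listed, form a cell sequence of $\operatorname{Res}\Delta^\nu$.
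- For each $\lambda$, the elements $\xi_\lambda\otimes u_\epsilon$, labelled by $\nu$ and suitably listed, form a cell sequence of $\operatorname{Ind}\Delta^\lambda$.

Following [EG, Appendix A] and [BEG], we call the system *compatible* if

$$m_\lambda^*=m_\lambda,\qquad m_\nu^*=m_\nu,\qquad m_\lambda u_\epsilon=d_\epsilon^*m_\nu .\tag{2.2}$$

## 3. Example: the Iwahori–Hecke algebras

Let $\mathcal H_n$ be the Hecke algebra of $\mathfrak S_n$ over $\mathbb Z[q^{\pm1}]$, with $(T_i-q)(T_i+q^{-1})=0$ and $m_\lambda=\sum_{w\in\mathfrak S_\lambda}q^{\ell(w)}T_w$. Let $C'_w$ be the Kazhdan–Lusztig basis [KL]. If $w_\lambda$ is the longest element of $\mathfrak S_\lambda$, then $C'_{w_\lambda}=q^{-\ell(w_\lambda)}m_\lambda$.

Fix $n=a+b$. Put $W'=\mathfrak S_a\times\mathfrak S_b$ and $\mathcal H'=\mathcal H_a\otimes\mathcal H_b$. Let $\mathcal X$ be the set of minimal representatives of the cosets $xW'$. We use three facts.

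**(K1)** The $C'_w$ form a cellular basis with the same ideals $\mathcal H_n^{\unrhd\lambda}$ as Murphy's basis. Its part of shape $\lambda$ is indexed by the two-sided cell of $w_\lambda$, and the rows and columns of that part are the right and left cells ([GL, Example 1.2], [G2, §§4–5]).

**(K2)** If $w$ is in the left cell of the longest element $w_I$ of a parabolic subgroup, then $C'_w\in\mathcal H_nC'_{w_I}$. The same holds on the right [G2, Lemma 2.8].

**(K3)** For $x\in\mathcal X$ and $w\in W'$, the element $C'_{xw}-T_xC'_w$ is a combination of terms $T_yC'_{w'}$ with $y\in\mathcal X$, $y<x$, and $w'\le_Lw$ in $W'$ [G1, Proposition 3.3].

By (K1), a right cell of shape $\lambda$ affords $\Delta^\lambda$ and meets the left cell of $w_\lambda$ in one element. The corresponding basis vector is $\xi_\lambda$, up to a unit. The same is true with left and right exchanged, and for $\mathcal H'$. Define

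$$E^\nu_{\lambda\mu}=\{xw \mid x\in\mathcal X,\ \ w\sim_L(w_\lambda,w_\mu)\text{ in }W',\ \ xw\sim_Rw_\nu\}.$$

For $\epsilon\in E^\nu_{\lambda\mu}$, (K2) allows us to write

$$C'_\epsilon=m_\nu d_\epsilon=u_\epsilon^*(m_\lambda\otimes m_\mu).\tag{3.1}$$

Here we take $d_\epsilon$ and $u_\epsilon$ to be combinations of elements $T_y$ with $y$ minimal in $\mathfrak S_\nu y$ and in $(\mathfrak S_\lambda\times\mathfrak S_\mu)y$, respectively. The next proposition restates the restriction and induction of cells, due to Barbasch and Vogan [BV] and Geck [G1].

**Proposition 3.1.** *These elements form a compatible system of branching factors for $\mathcal H'\subseteq\mathcal H_n$.*

*Proof.* Compatibility follows by applying $*$ to (3.1).

List $\mathcal X$ by increasing length. By (K3), the partial sums of the $T_x\mathcal H'$ are spanned by Kazhdan–Lusztig elements, and the factor belonging to $x$ is isomorphic to $\mathcal H'$ by $C'_{xw}\mapsto C'_w$. Refine this filtration by the right cells $\mathfrak c$ of $W'$. Each set $x\mathfrak c$ lies in a single right cell of $\mathfrak S_n$, since the structure constants agree.

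Now $\Delta^\nu$ is a quotient of two right ideals spanned by Kazhdan–Lusztig elements. It therefore inherits a filtration whose factors belong to the sets $x\mathfrak c$ contained in the right cell of $w_\nu$. A factor of shape $(\lambda,\mu)$ has as its distinguished generator $C'_\epsilon=\xi_\nu d_\epsilon$, for a unique $\epsilon\in E^\nu_{\lambda\mu}$.

For induction, apply $*$ and use left modules. Suppose that a left ideal $I$ of $\mathcal H'$ is spanned by the $C'_w$ with $w$ in some set $Y$. By (K3), $\mathcal H_n\otimes_{\mathcal H'}I$ has basis $C'_{xw}$, with $x\in\mathcal X$ and $w\in Y$. So the module induced from the left cell $\mathfrak l$ of $(w_\lambda,w_\mu)$ is a subquotient of $\mathcal H_n$ with basis indexed by $\mathcal X\mathfrak l$. It is filtered by left cell modules, whose distinguished generators are the elements $C'_\epsilon=u^*_\epsilon(m_\lambda\otimes m_\mu)$. ∎

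Passing to $\mathbb Q(q)$ shows that $\#E^\nu_{\lambda\mu}$ is the Littlewood–Richardson coefficient.

## 4. Algebras with a Jones basic construction

### 4.1. Standing assumptions

Let $\mathcal A$ be an $R$-linear category with objects $0,1,2,\dots$. We compose from left to right and put $A_n=\mathcal A(n,n)$. Assume that $A_0=R$ and that $\mathcal A(m,n)=0$ for $m+n$ odd. We call $\mathcal A$ a *Jones category* if it has:

- a linear involution $*:\mathcal A(m,n)\to\mathcal A(n,m)$ which reverses composition;
- a linear functor $x\mapsto x\otimes1$ which takes $n$ to $n+1$ and commutes with $*$, with iterates written $x\otimes1_k$;
- morphisms $v_n\in\mathcal A(n,n+2)$ such that, for $x\in\mathcal A(m,n)$,

$$xv_n=v_m(x\otimes1_2),\qquad (v_n\otimes1)v_{n+1}^*=1,\qquad v_nv_n^*=\delta_n1 .\tag{4.1}$$

Here $\delta_n\in R$ is non-zero and depends only on the parity of $n$.

In diagrams, $x\otimes1$ adds a vertical strand on the right, and $v_n$ adds an arc joining two new bottom vertices. The Jones elements are $e_{n+1}=v_n^*v_n$. Appendix A constructs such a category from any tower of [EG] with $e_ie_{i\pm1}e_i=e_i$ and invertible loop parameters.

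By (4.1), the *bending* map

$$\mathcal A(m+1,n)\to\mathcal A(m,n+1),\qquad x\mapsto v_m(x\otimes1),\tag{4.2}$$

is bijective, with inverse $y\mapsto(y\otimes1)v_n^*$. Moreover

$$\mathcal A(m+j,n)=(v_m\otimes1_j)\,\mathcal A(m+j+2,n)\qquad(n\ge1).\tag{4.3}$$

For $j=0$ this follows from (4.2). For $j>0$ it holds because $v_m\otimes1_j$ has a right inverse. Put $v_{c,n}=v_cv_{c+2}\cdots v_{n-2}$, so that $\mathcal A(c,n)=v_{c,n}A_n$ when $n-c$ is even and non-negative.

Let $J_n\subseteq A_n$ be spanned by the morphisms that factor through a smaller object, and put $H_n=A_n/J_n$. By (4.2) and (4.3),

$$J_n=(A_{n-1}\otimes1)\,e_{n-1}\,(A_{n-1}\otimes1)\qquad(n\ge2).\tag{4.4}$$

As in [EG], we assume from now on:

**(S1)** Each $A_n^F$ is finite dimensional and split semisimple.

**(S2)** $(H_n)$ is a strongly coherent tower of cyclic cellular algebras.

Fix branching factors $d_{\lambda\to\nu}$ and $u_{\lambda\to\nu}$ for $(H_n)$. Lift them, and the $m_\lambda$, to the algebras $A_n$, keeping the same names.

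Write $|\lambda|=a$ for $\lambda\in\hat H_a$. Let $\hat A_n$ be the disjoint union of $\hat H_n,\hat H_{n-2},\dots$, with the given order on each part and with $\lambda\rhd\mu$ whenever $|\lambda|<|\mu|$. Define

$$\Delta_n(\lambda)=\Delta^\lambda\otimes_{A_a}\mathcal A(a,n)\quad(n\ge a),\qquad \Delta_n(\lambda)=0\quad(n<a).$$

We abbreviate $\xi_\lambda\otimes y$ to $\xi_\lambda y$, and take $\xi_\lambda v_{a,n}$ as the generator of $\Delta_n(\lambda)$. Unless stated otherwise, $a,b,c$ denote $|\lambda|,|\mu|,|\nu|$.

### 4.2. Cores

An $\mathcal A$-module is a family of $R$-modules $M(n)$ with a unital associative action $M(m)\otimes\mathcal A(m,n)\to M(n)$. If $n\ge1$ and $y\in\mathcal A(a,n)$ factors through an object smaller than $a$, then $y\in J_a\mathcal A(a,n)$ by (4.3). Hence the $\Delta_n(\lambda)$ form an $\mathcal A$-module.

Put $M^{\le c}(n)=\sum_{m\le c}M(m)\mathcal A(m,n)$, and define $M^{<c}$ similarly. The *cores* of $M$ are the $H_c$-modules $\bar M(c)=M(c)/M^{<c}(c)$.

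**Lemma 4.1.** *For $c\le n$, the action induces a surjection*

$$\bar M(c)\otimes_{A_c}\mathcal A(c,n)\to M^{\le c}(n)/M^{<c}(n),$$

*which is an isomorphism over $F$.*

*Proof.* Surjectivity is clear. We may take $n-c$ even and work over $F$. A multiple $\omega$ of $v_{c,n}^*v_{c,n}$ is an idempotent of $A=A_n^F$. Put $Q=M(n)/M^{<c}(n)$. Then $v_{c,n}$ identifies $\bar M(c)$, $A_c$ and $\mathcal A(c,n)$ with $Q\omega$, $\omega A\omega$ and $\omega A$. The map becomes $Q\omega\otimes_{\omega A\omega}\omega A\to Q\omega A$, which is bijective because $A$ is semisimple. ∎

### 4.3. The Murphy basis

A *walk* moves along the edges of the branching diagram of $(H_n)$, in either direction. To a step from $\lambda$ to $\nu$ attach $D_{\lambda\nu}\in\mathcal A(c,a+1)$, defined by

$$D_{\lambda\nu}=d_{\lambda\to\nu}\ \text{ for a step up},\qquad D_{\lambda\nu}=v_c(u_{\nu\to\lambda}\otimes1)\ \text{ for a step down}.$$

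Extend this to walks by the rule $D_{\mathfrak t\circ\mathfrak p}=D_{\mathfrak p}(D_{\mathfrak t}\otimes1_s)$, where $s$ is the length of $\mathfrak p$. The following is the basis theorem of [EG] in our notation. We include a proof to fix the generators.

**Proposition 4.2.**

1. *The elements $\xi_\nu D_{\mathfrak t}$, for walks $\mathfrak t$ of length $n$ from $\emptyset$ to $\nu$, form a basis of $\Delta_n(\nu)$.*
2. *The elements $D_{\mathfrak s}^*m_\nu D_{\mathfrak t}$ form a cellular basis of $A_n$, with cell modules $\Delta_n(\nu)$.*
3. *The restriction of $\Delta_{r+s}(\nu)$ to $A_r$ has a cell sequence $\xi_\nu D_{\mathfrak p}(v_{a,r}\otimes1_s)$. Here $\mathfrak p$ runs over the walks of length $s$ from some $\lambda\in\hat A_r$ to $\nu$, and the label is $\lambda$.*

*Proof.* Let $M(n)=\Delta_{n+1}(\nu)$, an $\mathcal A$-module through $x\mapsto x\otimes1$. It vanishes for $n<c-1$. For $n\ge c-1$, bending identifies it with $\Delta^\nu\otimes_{A_c}\mathcal A(c+1,n)$. Its only non-zero cores are therefore

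$$\bar M(c-1)=\operatorname{Res}\Delta^\nu,\qquad \bar M(c+1)=\operatorname{Ind}\Delta^\nu,$$

and these have cell sequences $\xi_\nu D_{\lambda\nu}$. By Lemma 4.1, $M(n)$ is filtered by quotients of the modules $\Delta_n(\lambda)$, under the maps $\xi_\lambda y\mapsto\xi_\nu D_{\lambda\nu}(y\otimes1)$. These maps are isomorphisms over $F$. By induction on $n$ their domains are free, so they are isomorphisms over $R$. This proves (1), and iteration gives (3).

Let $A_n^{\unrhd\nu}$ be the sum of the spaces $\mathcal A(n,|\mu|)\,m_\mu\,\mathcal A(|\mu|,n)$ with $\mu\unrhd\nu$, and define $A_n^{\rhd\nu}$ likewise. By (2.1), their quotient is an image of $\Delta_n(\nu)^*\otimes\Delta_n(\nu)$. Thus the elements in (2) span $A_n$ and satisfy the cellular relations. The module $\mathcal A(n,-)$ has cores $\mathcal A(n,c)\otimes_{A_c}H_c$ for $c\le n$. Lemma 4.1 now gives $\dim A_n^F=\sum_\nu(\operatorname{rk}\Delta_n(\nu))^2$, so these elements form a basis. ∎

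This is the basis of [EG]. Indeed, $v_{a+1,n+1}(v_{a,n}^*\otimes1)=1$. By induction, this gives $D_{\mathfrak t}=v_{c,n}d_{\mathfrak t}$, where $d_{\mathfrak t}$ is the product of the factors in [EG, Theorem 5.7].

We also need families $M(a,b)$ with a commuting action of $\mathcal A$ in each variable. The core $\bar M(a,b)$ is then the quotient by everything coming from a smaller value of either variable.

**Lemma 4.3.** *Choose a generating sequence in each core $\bar M(c)$, and lift its terms to elements $x\in M(c)$. The elements $xv_{c,n}$, listed by increasing $c$, form a generating sequence of $M(n)$. In two variables, the elements $x(v_{a,r}\otimes v_{b,s})$ likewise form a generating sequence of $M(r,s)$.*

*Proof.* Combine Lemmas 4.1 and 2.2(3). In two variables, apply Lemma 4.1 in the first variable, and then to the resulting cores in the second. ∎

**Lemma 4.4.** *Let $C$ be an algebra with $C^F$ semisimple. Let $\Delta$ be a quotient of a right ideal $gC$, and let $\xi$ be the image of $g$. Let $P$ be an $\mathcal A$-module with a commuting left action of $C$. If $y\in P(a)$ and $gy\in P(a)m_\lambda$, then*

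$$\xi\otimes yv_{a,r}\in(\Delta\otimes_CP(r))_{\unrhd\lambda}.$$

*Proof.* Since $v_{a,r}v_{a,r}^*$ is a non-zero scalar, a non-zero multiple of $gyv_{a,r}$ lies in $P(r)A_r^{\unrhd\lambda}$. Over $F$, semisimplicity gives $gP(r)\cong gC\otimes_CP(r)$. This module maps onto $\Delta\otimes_CP(r)$, sending $gyv_{a,r}$ to $\xi\otimes yv_{a,r}$. ∎

### 4.4. Induced modules

Fix $r$. Let $\mathcal T$ be the Temperley–Lieb category in which a loop with $i$ strands to its left has value $\delta_{r+i}$, and put $\mathrm{TL}_s=\mathcal T(s,s)$. For $a\equiv r\pmod 2$, the relations (4.1) define a functor $f\mapsto1_a\otimes f$ from $\mathcal T$ to $\mathcal A$. It sends an arc with $i$ strands to its left and $j$ to its right to $v_{a+i}\otimes1_j$. These morphisms commute with morphisms on the first $a$ strands. We obtain products $x\otimes f$ and a homomorphism $A_r\otimes\mathrm{TL}_s\to A_{r+s}$.

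We call $\mathcal A$ *monoidal* if $x\mapsto x\otimes1$ extends to a strict bilinear tensor product, with $v_n=1_n\otimes v_0$ and $(x\otimes y)^*=x^*\otimes y^*$.

Let $\mathcal B$ be either $\mathcal T$ or, in the monoidal case, $\mathcal A$, and put $B_s=\mathcal B(s,s)$. Call the cell module $\Delta_2(\emptyset)$ of $A_2$ or $B_2$ *exceptional* if $e_1$ acts on it by a non-unit. No other cell module is called exceptional.

**Lemma 4.5.** *Let $n=r+s\ge1$. If neither factor is exceptional, then*

$$\operatorname{Ind}_{A_r\otimes B_s}^{A_n}\big(\Delta_r(\lambda)\boxtimes\Delta_s(\mu)\big)\cong(\Delta^\lambda\boxtimes\Delta^\mu)\otimes_{A_a\otimes B_b}\mathcal A(a+b,n).$$

*Proof.* We first show that, for all $m$ and all $n\ge1$, the sequence of left multiplications

$$\mathcal A(m+4,n)\xrightarrow{\ v_{m+2}-v_m\otimes1_2\ }\mathcal A(m+2,n)\xrightarrow{\ v_m\ }\mathcal A(m,n)\to0\tag{4.5}$$

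is exact. It is a complex by (4.1), and the last map is onto by (4.3). Write an element of the middle term as $y=v_{m+2}(y'\otimes1)$. Then $v_my$ is the image of $(v_m\otimes1)y'$ under (4.2). So $v_my=0$ implies $(v_m\otimes1)y'=0$, and then $y=(v_{m+2}-v_m\otimes1_2)(y'\otimes1)$.

For a contravariant linear functor $Z$ on $\mathcal A$, consider the natural map $\mathcal A(a,r)\otimes_{A_r}Z(r)\to Z(a)$. It is bijective when $a$ is a retract of $r$. By (4.1), this covers $a\ge1$, the case $a=r$, and the case of invertible $\delta_0$. It remains to treat $a=0$ and $r\ge4$. The map is bijective for $a=2$ and $a=4$. By (4.5), it is then bijective for $a=0$, provided that $Z(4)\to Z(2)\to Z(0)\to0$ is exact.

Apply this to $Z(m)=\mathcal A(m+s,n)\cong\mathcal A(m,n+s)$. Then apply it, with $\mathcal B$ in place of $\mathcal A$, to $Z(m)=\mathcal A(a+m,n)$. In both cases the required exactness is (4.5). We obtain

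$$\big(\mathcal A(a,r)\otimes\mathcal B(b,s)\big)\otimes_{A_r\otimes B_s}A_n\cong\mathcal A(a+b,n).$$

Tensoring with $\Delta^\lambda\boxtimes\Delta^\mu$ completes the proof. ∎

## 5. Branching to Young subalgebras

### 5.1. The subalgebras $A_r\otimes\mathrm{TL}_s$

In this subsection we assume:

**(U)** For every $\lambda$ an edge $\lambda\to\lambda^+$ is given whose lifted branching factors are $d=u=1$.

A *detour* is a pair of consecutive steps $\lambda,\lambda^+,\lambda$. A walk without detours is *reduced*. A *dangle* is a diagram in $\mathcal T(k,s)$ with $k$ vertical strands. The dangles form a basis of the cell module $V_s(k)=R\otimes_{\mathrm{TL}_k}\mathcal T(k,s)$ of $\mathrm{TL}_s$.

Given a walk $\mathfrak p$ of length $k$ and a dangle $f\in\mathcal T(k,s)$, define a walk $\mathfrak p[f]$ by reading the bottom vertices of $f$ from left to right.

- At a vertical strand, take the next step of $\mathfrak p$.
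- At the left end of an arc, step from the current vertex $\mu$ to $\mu^+$.
- At the right end of that arc, reverse this step.

**Lemma 5.1.** *Every walk is uniquely of the form $\mathfrak p[f]$ with $\mathfrak p$ reduced. For any walk $\mathfrak p$ starting at $\lambda$, we have $D_{\mathfrak p[f]}=D_{\mathfrak p}(1_a\otimes f)$.*

*Proof.* A detour is a step up followed by a step down, so two detours never share a step. Deleting one leaves the others intact. By induction on length, the reduced walk obtained by successive deletions, and the pairing of the deleted steps, do not depend on any choices. This proves the first claim.

For the second, it suffices to insert one detour. Write $\mathfrak p=\mathfrak p_1\circ\mathfrak p_2$, with lengths $i$ and $j$, and let $\mathfrak p_1$ end at $\mu$. By (U), the detour at $\mu$ contributes $v_{|\mu|}$. By (4.1), the new walk has factor

$$D_{\mathfrak p_2}\big(v_{|\mu|}(D_{\mathfrak p_1}\otimes1_2)\otimes1_j\big)=D_{\mathfrak p_2}\big(D_{\mathfrak p_1}v_{a+i}\otimes1_j\big)=D_{\mathfrak p}(v_{a+i}\otimes1_j).\qquad∎$$

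**Theorem 5.2.** *Assume (U), and let $n=r+s\ge1$.*

1. *The restriction of $\Delta_n(\nu)$ to $A_r\otimes\mathrm{TL}_s$ has a cell sequence $\xi_\nu D_{\mathfrak p}(v_{a,r}\otimes v_{k,s})$. The factors $\Delta_r(\lambda)\boxtimes V_s(k)$ correspond to the reduced walks $\mathfrak p$ of length $k$ from $\lambda$ to $\nu$. Each term of the filtration is spanned by part of the Murphy basis.*
2. *If neither factor is exceptional, the module induced from $\Delta_r(\lambda)\boxtimes V_s(k)$ has a cell sequence. The factors $\Delta_n(\nu)$ correspond to the same walks.*
3. *If the lifted branching factors satisfy (2.2), both sequences are ordered.*

*Proof.* (1) Let $M=\Delta_n(\nu)$. By Lemma 5.1, its Murphy basis consists of the elements

$$\xi_\nu D_{\mathfrak t\circ\mathfrak p[f]}=\xi_\nu D_{\mathfrak p}(D_{\mathfrak t}\otimes f),\tag{5.1}$$

with $\mathfrak t$ of length $r$ and $\mathfrak p$ reduced. Consider the submodules

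$$M_k=\sum_{k'\le k}\Delta_{r+k'}(\nu)\,\big(1_r\otimes\mathcal T(k',s)\big).$$

Every diagram in $\mathcal T(k',s)$ is a product of another diagram and a dangle with at most $k'$ vertical strands. By Lemma 5.1, $M_k$ is therefore spanned by the elements (5.1) with $\mathfrak p$ of length at most $k$.

Let $Q_{r,k}(\nu)$ be the top quotient $M_k/M_{k-2}$ in the case $s=k$. It is obtained from $\Delta_{r+k}(\nu)$ by discarding the basis elements whose last $k$ steps are not reduced. By Proposition 4.2(3), it has a cell sequence over $A_r$ indexed by the reduced walks of length $k$.

For general $s$, the map $x\otimes f\mapsto x(1_r\otimes f)$ is a homomorphism

$$Q_{r,k}(\nu)\boxtimes V_s(k)\to M_k/M_{k-2}.$$

By (5.1) it takes a basis to a basis. This proves (1).

(2) By Lemma 4.5, the induced module is the quotient of $\Delta^\lambda\otimes_{A_a}\mathcal A(a+k,n)$ by the morphisms that begin with a cap on two adjacent strands among the last $k$. Bend these $k$ strands by (4.2). The module becomes $\Delta_{n+k}(\lambda)$, and the caps become bottom arcs among its last $k$ vertices. So the induced module is $Q_{n,k}(\lambda)$. The reverse of a reduced walk is reduced, and (2) follows.

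(3) For a step up from $\lambda$ to $\nu$, (2.2) gives $m_\nu d=u^*(m_\lambda\otimes1)$. For a step down it gives $m_\nu v_c(u\otimes1)=v_c(d^*m_\lambda\otimes1)$. Hence $m_\nu D_{\mathfrak p}$ is a left multiple of $m_\lambda\otimes1_s$ for every walk $\mathfrak p$ of length $s$ from $\lambda$ to $\nu$.

By Lemmas 4.4 and 2.3, the submodule $M_{\unrhd\lambda}$, taken with respect to $A_r$, is spanned by the elements (5.1) whose walk is at a vertex $\unrhd\lambda$ at time $r$. A relation of the generator attached to $\mathfrak p$ takes its value in $M_{\unrhd\lambda}$, and also in the preceding term of the filtration. That term involves only reduced walks of length at most $k$. So the sequence in (1) is ordered. The sequence in (2) is ordered by Lemma 2.3, applied to $Q_{n,k}(\lambda)$. ∎

For $s=1$ every walk is reduced and (U) is not used. We recover the branching rules of [EG].

### 5.2. The subalgebras $A_r\otimes A_s$: restriction

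Now let $\mathcal A$ be monoidal. The tensor product descends to maps $H_a\otimes H_b\to H_{a+b}$, and strands can be bent on either side. Let $\cup_k\in\mathcal A(0,2k)$ consist of $k$ nested arcs. Let $Y_p=1_{p-1}\otimes A_2\otimes1_{n-p-1}\subseteq A_n$, with image $\bar Y_p$ in $H_n$. We assume the following.

**(M1)** For $n\ge2$ the $\bar Y_p$ generate $H_n$, and $H_3=\bar Y_1\bar Y_2\bar Y_1=\bar Y_2\bar Y_1\bar Y_2$.

**(M2)** $H^F_{a+b}$ is free over $H_a^F\otimes H_b^F$. For some constant $\kappa$, the ranks $h_n$ of $H_n$ satisfy $h_n/h_{n-1}=h_1(1+\kappa+\dots+\kappa^{n-1})$.

**(M3)** The maps $H_a\otimes H_b\to H_{a+b}$ have systems of branching factors, indexed by sets $E^\nu_{\lambda\mu}$, with lifts that satisfy (2.2) in $A_{a+b}$.

**(M4)** There is an invertible $w_k\in A_k$ such that $\rho_k=\cup_k(1_k\otimes w_k)$ satisfies $\rho_k(x\otimes1_k)=\rho_k(1_k\otimes x^*)$. This is required for all $x$ in some subalgebra of $A_k$ which contains the $m_\gamma$ and maps onto $H_k$.

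Axiom (M1) is a Yang–Baxter relation of the kind studied by Liu [Li]. Put $L^\nu_{\lambda\mu}=\#E^\nu_{\lambda\mu}$, and define $N^\nu_{\lambda\mu}$ by (1.1).

Suppose that $a+b+c$ is even. If $a,b,c$ satisfy the triangle inequalities, write

$$a=i+k,\qquad b=k+j,\qquad c=i+j,\qquad \tau=1_i\otimes\rho_k\otimes1_j\in\mathcal A(c,a+b).$$

**Lemma 5.3.** *If the triangle inequalities hold, then $\mathcal A(c,a+b)=A_c\,\tau\,(A_a\otimes A_b)$. If $a>b+c$, every morphism in $\mathcal A(c,a+b)$ ends with a factor $y\otimes1_b$, where $y\in\mathcal A(b+c,a)$. The symmetric statement holds if $b>a+c$.*

*Proof.* The last two claims follow by bending $b$ strands on the right, or $a$ strands on the left.

For the first, we lift (M1) to $A_n$. By (4.4) and induction, the $Y_p$ generate $A_n$ for $n\ge2$. By (4.4) and its left-handed version, $J_3=Y_1e_2Y_1=Y_2e_1Y_2$. Hence $A_3=Y_1Y_2Y_1=Y_2Y_1Y_2$.

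Thus the subspaces $Y_p$ satisfy the braid relations, and $Y_pY_p=Y_p$. Their product $Y_w$ along a reduced word depends only on $w\in\mathfrak S_n$. For the longest element $w_\circ$ we have $1\in Y_{w_\circ}$ and $Y_{w_\circ}Y_p=Y_{w_\circ}$ for all $p$. So $Y_{w_\circ}=A_n$.

Take $n=i+j+k$, and divide the strands into consecutive groups of sizes $j,i,k$. First reverse the first $j+i$ strands. Then reverse the last group and move it past the group of size $j$. Finally move it past the group of size $i$. Each pair of strands crosses once, so this is a reduced factorisation of $w_\circ$. It gives

$$A_n=(A_c\otimes1_k)(1_i\otimes A_b)(A_a\otimes1_j),$$

which also holds trivially for $n\le1$.

Apply the bending bijection $A_n\to\mathcal A(c,a+b)$, $y\mapsto(1_c\otimes\cup_k)(y\otimes1_k)$. A product with factors $x_1,x_2,x_3$ goes to $x_1(1_i\otimes z)(x_3\otimes1_b)$, where

$$z=(1_j\otimes\cup_k)(x_2\otimes1_k)\in\mathcal A(j,k+b).$$

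By bending on the left, $z=(\cup_k\otimes1_j)(1_k\otimes x_2')$ for some $x_2'\in A_b$. Since $w_k$ is invertible, the claim follows. ∎

The number $N^\nu_{\lambda\mu}$ counts the triples $\pi=(\epsilon,\epsilon_1,\epsilon_2)\in E^\nu_{\alpha\beta}\times E^\lambda_{\alpha\gamma}\times E^\mu_{\gamma\beta}$, where $\alpha,\beta,\gamma$ have sizes $i,j,k$. For such a triple define

$$D_\pi=d_\epsilon\,\big(1_i\otimes\rho_k(1_k\otimes m_\gamma)\otimes1_j\big)\,(u_{\epsilon_1}\otimes u_{\epsilon_2})\in\mathcal A(c,a+b).\tag{5.2}$$

When $b=1$ and $H_1=R$, this reduces to the two formulas for $D_{\lambda\nu}$.

**Theorem 5.4.** *Assume (M1)–(M4). The elements $\xi_\nu D_\pi(v_{a,r}\otimes v_{b,s})$, with labels $(\lambda,\mu)\in\hat A_r\times\hat A_s$, form an ordered cell sequence of the restriction of $\Delta_{r+s}(\nu)$ to $A_r\otimes A_s$. In particular, this module has an order preserving cell filtration in which $\Delta_r(\lambda)\boxtimes\Delta_s(\mu)$ occurs $N^\nu_{\lambda\mu}$ times.*

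*Proof. Step 1: the elements form a generating sequence.* Let $M(a,b)=\Delta_{a+b}(\nu)$. By Lemma 5.3, the core $\bar M(a,b)$ vanishes unless the triangle inequalities hold. When they hold, it is generated by $\Delta^\nu\tau$.

Make $H_k$ a module over $H_k\otimes H_k$ by $h\cdot(x\otimes y)=x^*hy$. By (2.1), it has a cell sequence consisting of the $m_\gamma$, with labels $(\gamma,\gamma)$. Regard $\Delta^\nu\otimes_RH_k$ as a module over $H_i\otimes H_k\otimes H_k\otimes H_j$, with the outer factors acting on $\Delta^\nu$. By (M4), the rule

$$\eta\otimes h\mapsto\eta\,\big(1_i\otimes\rho_k(1_k\otimes h)\otimes1_j\big)$$

is a homomorphism from this module to $\bar M(a,b)$. It is independent of the lift of $h$, since $J_k$ acts as zero on the core. It extends to a surjection

$$(\Delta^\nu\otimes_RH_k)\otimes_{H_i\otimes H_k\otimes H_k\otimes H_j}(H_a\otimes H_b)\to\bar M(a,b).\tag{5.3}$$

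By (M3) and Lemma 2.2(3), the left side has a generating sequence indexed by the triples $\pi$. Its image consists of the elements $\xi_\nu D_\pi$. Now apply Lemma 4.3.

*Step 2: the ranks agree.* Put $\beta_c=h_c/h_{c-1}$. Define polynomials $p_c(x)$ and numbers $\sigma(c,n)$ by

$$p_0=1,\qquad p_1=x,\qquad xp_c=p_{c+1}+\beta_cp_{c-1},\qquad x^n=\sum_c\sigma(c,n)p_c.$$

Then $\sigma(c,n+1)=\sigma(c-1,n)+\beta_{c+1}\sigma(c+1,n)$. By (M2), induction from $H_c^F$ to $H^F_{c+1}$ multiplies dimensions by $\beta_{c+1}$. Proposition 4.2 and induction on $n$ therefore give

$$\operatorname{rk}\Delta_n(\nu)=\sigma(c,n)\operatorname{rk}\Delta^\nu .$$

Computing the dimension of the left side of (5.3) over $F$, using (M2), gives

$$\sum_{|\lambda|=a,\ |\mu|=b}N^\nu_{\lambda\mu}\operatorname{rk}\Delta^\lambda\operatorname{rk}\Delta^\mu=\frac{h_ah_b}{h_ih_jh_k}\operatorname{rk}\Delta^\nu .$$

By (M2), the $p_c$ are rescaled continuous $\kappa$-Hermite polynomials. Rogers' linearisation formula (see [ISV]), a polynomial identity in $h_1$ and $\kappa$, states that

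$$p_ap_b=\sum_{k=0}^{\min(a,b)}\frac{h_ah_b}{h_{a-k}\,h_{b-k}\,h_k}\,p_{a+b-2k}.$$

Comparing the coefficients of $p_c$ in $x^{r+s}=x^rx^s$, we obtain

$$\sum_{\lambda,\mu}N^\nu_{\lambda\mu}\operatorname{rk}\Delta_r(\lambda)\operatorname{rk}\Delta_s(\mu)=\sigma(c,r+s)\operatorname{rk}\Delta^\nu=\operatorname{rk}\Delta_{r+s}(\nu).$$

By Lemma 2.2(1), we have a cell sequence.

*Step 3: the sequence is ordered.* By (2.2),

$$m_\nu D_\pi=u_\epsilon^*\,\big(m_\alpha\otimes\rho_k(1_k\otimes m_\gamma)\otimes m_\beta\big)(u_{\epsilon_1}\otimes u_{\epsilon_2}).$$

Since $(m_\gamma\otimes m_\beta)u_{\epsilon_2}=d_{\epsilon_2}^*m_\mu$, this is a left multiple of $1_a\otimes m_\mu$. By (M4) we may instead move $m_\gamma$ to the other side of $\rho_k$ and use $(m_\alpha\otimes m_\gamma)u_{\epsilon_1}=d_{\epsilon_1}^*m_\lambda$. Thus

$$m_\nu D_\pi\in\mathcal A(c,a+b)(m_\lambda\otimes1_b)\ \cap\ \mathcal A(c,a+b)(1_a\otimes m_\mu).\tag{5.4}$$

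Apply Lemma 4.4 in each variable, and then Lemma 2.3. ∎

**Corollary 5.5.** *For every composition $(r_1,\dots,r_p)$ of $n$, the restriction of $\Delta_n(\nu)$ to $A_{r_1}\otimes\dots\otimes A_{r_p}$ has an ordered cell sequence.*

*Proof.* Iterating the theorem gives a cell sequence whose terms are built from products of the elements (5.2). By repeated use of (5.4), $m_\nu$ can be moved through such a product towards any chosen tensor factor. Lemmas 4.4 and 2.3 then apply. ∎

**Remark 5.6.** Let $M=\Delta_{r+s}(\nu)$, and sort the sequence of Theorem 5.4 by $\lambda$ first. It follows that each subquotient $M_{\unrhd\lambda}/M_{\rhd\lambda}$, taken with respect to $A_r$, has a cell filtration over $A_r\otimes A_s$. These are the subquotients from which the skew cell modules of [BEG] are built.

### 5.3. The subalgebras $A_r\otimes A_s$: induction

For $\gamma,\gamma'\in\hat H_k$, put $K(\gamma,\gamma')=\Delta^\gamma\otimes_{H_k}(\Delta^{\gamma'})^*$. Call $(\lambda,\mu)$ *unobstructed* if the following holds whenever $|\gamma|=|\gamma'|$ and some $L^\lambda_{\alpha\gamma}L^\mu_{\gamma'\beta}$ is non-zero: the $R$-module $K(\gamma,\gamma')$ is zero if $\gamma\ne\gamma'$, and cyclic if $\gamma=\gamma'$.

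In the latter case, write a generator as $\xi_\gamma\theta_\gamma\otimes\xi_\gamma^*$ with $\theta_\gamma\in A_k$. This is possible because $\Delta^\gamma$ is cyclic. Define

$$U_\pi=(d_{\epsilon_1}\otimes d_{\epsilon_2})\,\big(1_i\otimes(\theta_\gamma\otimes1_k)\rho_k^*\otimes1_j\big)\,u_\epsilon\in\mathcal A(a+b,c).$$

**Theorem 5.7.** *Assume (M1)–(M4), and let $n=r+s\ge1$.*

1. *Suppose that $(\lambda,\mu)$ is unobstructed, and that neither $\Delta_r(\lambda)$ nor $\Delta_s(\mu)$ is exceptional. Under Lemma 4.5, the elements $(\xi_\lambda\otimes\xi_\mu)\otimes U_\pi v_{c,n}$ form an ordered cell sequence of the induced module. The factor $\Delta_n(\nu)$ occurs $N^\nu_{\lambda\mu}$ times.*
2. *The pair $(\lambda,\mu)$ is unobstructed if, for all $k\le\min(a,b)$, the algebra $H_k$ is semisimple modulo every maximal ideal of $R$.*

*Proof.* (1) Let $X(m)$ be the quotient of $(\Delta^\lambda\boxtimes\Delta^\mu)\otimes_{A_a\otimes A_b}\mathcal A(a+b,m)$ by the terms in which the first $a$ strands, or the last $b$ strands, factor through a smaller object. This is an $\mathcal A$-module. By (4.3), those terms already vanish when $m\ge1$. So $X(n)$ is the induced module.

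The core $\bar X(c)$ vanishes for $c>a+b$. By Lemma 5.3, with $*$ applied, it also vanishes if another triangle inequality fails. Otherwise it is generated by $(\Delta^\lambda\boxtimes\Delta^\mu)\otimes\tau^*$. By (M4), it is then a quotient of $Z\otimes_{H_i\otimes H_j}H_c$, where $Z$ is $\Delta^\lambda\otimes_R\Delta^\mu$ modulo the relations

$$\eta(1_i\otimes x)\otimes\eta'=\eta\otimes\eta'(x^*\otimes1_j)\qquad(x\in H_k).$$

By (M3) and right exactness, $Z$ is filtered by quotients of the modules $(\Delta^\alpha\boxtimes\Delta^\beta)\otimes_RK(\gamma,\gamma')$, one for each pair in $E^\lambda_{\alpha\gamma}\times E^\mu_{\gamma'\beta}$. Since $(\lambda,\mu)$ is unobstructed, $Z$ has the generating sequence $\xi_\lambda d_{\epsilon_1}(1_i\otimes\theta_\gamma)\otimes\xi_\mu d_{\epsilon_2}$, taken over the pairs with $\gamma=\gamma'$. Lemmas 2.2(3) and 4.3 show that the stated elements form a generating sequence of $X(n)$.

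By Frobenius reciprocity over $F$ and Theorem 5.4,

$$\dim X(n)^F=\sum_\nu N^\nu_{\lambda\mu}\operatorname{rk}\Delta_n(\nu).$$

Hence the sequence is a cell sequence. Finally, (2.2) applied to $\epsilon_1$ and $\epsilon_2$ shows that $(m_\lambda\otimes m_\mu)U_\pi$ is a left multiple of $(m_\alpha\otimes m_\beta)u_\epsilon=d_\epsilon^*m_\nu$. The sequence is therefore ordered, by Lemmas 4.4 and 2.3.

(2) Modulo a maximal ideal, the cell modules of $H_k$ are absolutely simple and pairwise non-isomorphic, and their bilinear forms are non-degenerate [GL, Theorem 3.8]. By Nakayama's lemma, $K(\gamma,\gamma')=0$ for $\gamma\ne\gamma'$. The bilinear form gives a surjection $K(\gamma,\gamma)\to R$, which splits. Its kernel vanishes modulo every maximal ideal, and so is zero. ∎

## 6. Applications

### 6.1. The diagram categories

Let $R_0$ be the generic ground ring of the family under consideration, as in [EG, §6]. We work over $R_0$ or a localisation of it.

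For the BMW algebras, $\mathcal A(m,n)$ is spanned by tangles with $m$ top and $n$ bottom endpoints, modulo regular isotopy and the Kauffman skein relations. Then $A_n$ is the BMW algebra [MW], and $H_n$ is the Hecke algebra. For the Brauer and Temperley–Lieb algebras we use the usual diagram categories. These three categories are monoidal, with $\delta_n=\delta$.

For the partition algebras, $\mathcal A(2i,2j)$ is spanned by the partition diagrams with $i$ top and $j$ bottom vertices. The space $\mathcal A(2i-1,2j-1)$ is spanned by those in which the last top and last bottom vertices are connected. The functor $x\mapsto x\otimes1$ alternately adds a vertical strand and is the inclusion. The morphism $v_{2i}$ adds a singleton bottom vertex, and $v_{2i-1}$ adds a bottom vertex to the last block. Here $\delta_0=\delta$ and $\delta_1=1$.

In each case (4.1) is immediate from the diagrams, and (S1) and (S2) are established in [EG, §§4, 6]. Condition (U) holds for the factors given there. For an inclusion of Hecke algebras or symmetric group algebras, obtain $\lambda^+$ by adding a new row of length one. When $H_n=H_{n+1}$, all the factors equal $1$.

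The one-step factors of the Hecke algebra satisfy (2.2) by [EG, Lemma A.2]. In that identity, and in (3.1), all the products involved are length additive. The linear map $T_w\mapsto g_w$ therefore lifts these identities to the BMW algebra. For the other families, $H_n$ is a subalgebra of $A_n$. We conclude:

**Corollary 6.1.** *All parts of Theorem 5.2 hold for the BMW, Brauer, Temperley–Lieb and partition algebras over their generic ground rings.*

### 6.2. The BMW, Brauer and Temperley–Lieb algebras

For the BMW and Brauer algebras, (M1) is clear, and (M2) holds with $h_n=n!$ and $\kappa=1$. Axiom (M3) follows from Proposition 3.1 and the lifting just described.

For (M4), let $w_k$ be the positive half twist. Sliding a generator $g_p$ or $e_p$ around $\cup_k$ replaces $p$ by $k-p$, and moving it through $w_k$ restores $p$. Sliding also reverses products. So the required identity holds for all $x\in A_k$.

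For the Temperley–Lieb algebras, $H_n=R$. The axioms hold with $\kappa=0$, with $w_k=1$, and with the scalars as the subalgebra in (M4).

Thus $N^\nu_{\lambda\mu}$ is the Newell–Littlewood number for the first two families, and the Clebsch–Gordan multiplicity for the third. Define $[l]!$ to be $\sum_{w\in\mathfrak S_l}q^{2\ell(w)}$ for the BMW algebras, $l!$ for the Brauer algebras, and $1$ for the Temperley–Lieb algebras.

**Theorem 6.2.** *Let $A_n$ be the BMW, Brauer or Temperley–Lieb algebra over any commutative $R_0$-algebra $S$, and let $r,s\ge1$.*

1. *The restriction of each $\Delta_{r+s}(\nu)$ to $A_r\otimes A_s$ has an order preserving cell filtration with multiplicities $N^\nu_{\lambda\mu}$.*
2. *The following are equivalent.*
   - *(a) Each module $\operatorname{Ind}(\Delta_r(\lambda)\boxtimes\Delta_s(\mu))$ has a cell filtration with multiplicities $N^\nu_{\lambda\mu}$.*
   - *(b) The element $[\min(r,s)]!$ is invertible in $S$, and so is $\delta$ if $r=2$ or $s=2$.*

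   *When these conditions hold, the filtrations can be chosen order preserving.*

*Proof.* Cell filtrations have free factors, so they survive a change of ground ring. Induction commutes with such a change. Hence (1) follows from Theorem 5.4 over $R_0$.

Assume (b), and localise $R_0$ at the elements named there. A Hecke algebra $\mathcal H_k$ over a field is semisimple when $[k]!\ne0$ (see [Mt, Chapter 3]). Theorem 5.7 therefore gives (a), with order preserving filtrations.

Suppose that (b) fails. Reducing modulo a suitable maximal ideal, we may assume that $S$ is a field in which one of the named elements is zero. Put $n=r+s$.

*Case 1: $\delta=0$ and $r=2$.* The case $s=2$ is symmetric. The element $e_1$ annihilates $\Delta_2(\emptyset)$, which is therefore a non-zero $H_2$-module. Take $|\mu|=s$ and let $X=\operatorname{Ind}(\Delta_2(\emptyset)\boxtimes\Delta_s(\mu))$. Then $X/XJ_n$ is induced from a non-zero module along the free extension $H_2\otimes H_s\subseteq H_n$. So $XJ_n\ne X$.

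If (a) held, $X$ would be isomorphic to $\Delta_n(\mu)$. The generator of that module is $\xi_\mu v_s=\xi_\mu v_se_se_{s+1}$. This would give $XJ_n=X$, a contradiction.

*Case 2: $[s]!=0$ and $s\le r$.* The case $r\le s$ is symmetric. Since $m_{(s)}^2=[s]!\,m_{(s)}=0$, the bilinear form on the one-dimensional module $\Delta^{(s)}$ vanishes over $S$. Every simple module is a quotient of a cell module with non-zero form [GL, Theorem 3.4]. So over $S$ there is a surjection $\Delta^\mu\to\Delta^{(s)}$ for some partition $\mu\ne(s)$ of $s$.

Over $R_0$, put

$$X=\operatorname{Ind}\big(\Delta_r((r))\boxtimes\Delta_s(\mu)\big),\qquad X'=\operatorname{Ind}\big(\Delta_r((r))\boxtimes\Delta_s((s))\big).$$

Their specialisations admit a surjection $X_S\to X'_S$. Let $I\subseteq A_n$ be the ideal spanned by the morphisms that factor through an object of size at most $r-s$.

The pair $((r),(s))$ is unobstructed, since only $\gamma=\gamma'=(k)$ occurs. So Theorem 5.7 gives a cell sequence of $X'$. Its first term has $c=r-s$, and hence lies in $X'I$. This term remains non-zero over $S$. Therefore $X'_SI\ne0$, and so $X_SI\ne0$.

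On the other hand, $N^\nu_{(r),\mu}\ne0$ with $|\nu|\le r-s$ would force $\gamma=\mu$ and $\mu\subseteq(r)$, which is impossible. Thus $X^FI=0$. Since $X/XI$ is finitely generated over $R_0$, we obtain

$$\dim X_S>\dim(X/XI)_S\ge\dim(X/XI)^F=\sum_\nu N^\nu_{(r),\mu}\operatorname{rk}\Delta_n(\nu).$$

Hence (a) fails. ∎

For example, take the Brauer algebras with $r=s=2$. The module induced from $\Delta_2((2))\boxtimes\Delta_2((1,1))$ has generic dimension $18$, but has dimension $21$ in characteristic $2$. It is therefore not free, and has no cell filtration, even over $\mathbb Z[\delta^{\pm1}]$.

### 6.3. The partition algebras

The partition category is monoidal on its even objects, and the corresponding quotients $R\mathfrak S_k$ satisfy Proposition 3.1. This does not suffice for the conclusion of Theorem 5.4.

**Example 6.3.** Let $R=\mathbb Z[\delta^{\pm1}]$ and write $P_k=A_{2k}$. Let $M$ be the cell module of $P_4$ labelled by $(1,1)$, restricted to $P_2\otimes P_2$. It has a basis of set partitions of $\{1,2,3,4\}$ with two marked blocks, where interchanging the marks changes the sign. Let $\Gamma$ consist of the labels in which at least one partition has fewer than two boxes.

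Consider the basis elements that join $1$ to $2$, join $3$ to $4$, or have an unmarked singleton. They lie in $M_\Gamma$. The quotient by their span is free over $R$, and $P_2\otimes P_2$ acts on it through $R[\mathfrak S_2\times\mathfrak S_2]$. So they span $M_\Gamma$.

The quotient $M/M_\Gamma$ has rank six. It has a direct summand $Z$ with basis $(13|24)$ and $(14|23)$. The transposition $s_3$ interchanges these two elements, and $s_1$ acts as $-s_3$. The two constituents of $Z^F$ thus have the incomparable labels $((2),(1,1))$ and $((1,1),(2))$.

If $M$ had an ordered cell sequence, Lemma 2.2(2) would give $M_{\Gamma_1\cup\Gamma_2}=M_{\Gamma_1}+M_{\Gamma_2}$ for all upward closed sets $\Gamma_1,\Gamma_2$. This property passes to $M/M_\Gamma$ and then to $Z$. It would make $Z$ the sum of the two eigenspaces of $s_3$, which is false because $2$ is not invertible. So $M$ has no ordered cell sequence.

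## Appendix A. From towers to categories

The construction below is an algebraic form of a familiar one in subfactor theory; compare [CHPS].

**Proposition A.1.** *Let $(A_n)$ and $(H_n)$ satisfy the axioms of [EG, §5]. Suppose that $e_ie_{i\pm1}e_i=e_i$ and $e_{i+1}^2=\delta_ie_{i+1}$, where $\delta_i$ is invertible and depends only on the parity of $i$. Then $(A_n)$, with its inclusions, involution and elements $e_i$, comes from a Jones category satisfying (S1) and (S2).*

*Proof.* Let $\mathcal T$ be the Temperley–Lieb category with these parameters. The relations give homomorphisms $\mathrm{TL}_N\to A_N$. For $m,n\le N$ of the same parity as $N$, put

$$\mathcal A_N(m,n)=\mathcal T(m,N)\otimes_{\mathrm{TL}_N}A_N\otimes_{\mathrm{TL}_N}\mathcal T(N,n).$$

Write $[x,g,y]$ for a pure tensor, and define

$$[x,g,y]\,[x',g',y']=[x,\,g(yx')g',\,y'],\qquad [x,g,y]^*=[y^*,g^*,x^*].$$

Every such $m$ is a retract of $N$ in $\mathcal T$. So $\mathcal A_N$ is a category, and $xy\mapsto[x,1,y]$ defines a functor to it from the corresponding part of $\mathcal T$.

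The rule $[x,g,y]\mapsto\delta_N^{-1}[xv_N,g,v_N^*y]$ defines a functor $\mathcal A_N\to\mathcal A_{N+2}$. For $m=n=N$ it amounts to the isomorphism $A_N\cong A_Ne_{N+1}=e_{N+1}A_{N+2}e_{N+1}$ given by axioms (4) and (5) of [EG]. By passing to retracts, it is fully faithful. Let $\mathcal A$ be the union of these categories, for both parities.

Set $[x,g,y]\otimes1=[x\otimes1,g,y\otimes1]$. To check that this respects the identifications, put $z=v_N\otimes1$. Then $v_{N+1}=ze_{N+2}$ and $z=v_{N+1}e_{N+1}$. Since $g\in A_N$ commutes with $e_{N+1}$ and $e_{N+2}$,

$$\delta_{N+1}^{-1}[v_{N+1},g,v_{N+1}^*]=[z,g,v_{N+1}^*]=\delta_N^{-1}[z,g,z^*],$$

as required. The first relation in (4.1) follows from

$$[x,g,y]\,v_n=\delta_N^{-1}[xv_N,\,g,\,e_{N+1}(y\otimes1_2)]=[xv_N,\,g,\,y\otimes1_2]=v_m\big([x,g,y]\otimes1_2\big).$$

The other two relations hold in $\mathcal T$. By (4.4), the quotients $A_n/J_n$ are the given algebras $H_n$, so (S1) and (S2) are among the assumed axioms. ∎
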